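\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{sbthm}[subsubsection]{Theorem}
\newtheorem{sbprop}[subsubsection]{Proposition}
\newtheorem{sbcor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{sbpara}[subsubsection]{}
\newenvironment{pf}{\proof[\proofname]}{\endproof}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\bs}{\backslash}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Compact curves in complex nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
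\maketitle

\begin{abstract}
We study compact curves whose fundamental group surjects onto that of an ambient complex nilmanifold. The examples known to us have nilpotency class at most two. We show that every class occurs. In parallelizable nilmanifolds, we obtain every class up to six. In particular, the group of unitriangular $6\times 6$ matrices over the Eisenstein integers is the monodromy group of a linear differential system without poles on a compact Riemann surface.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{Primary 32M10; Secondary 14C30, 22E25, 34M03}

\setcounter{section}{-1}
\section{Introduction}

An abelian variety contains curves which carry its whole fundamental group. A complex nilmanifold other than a torus is not K\"ahler, so hyperplane sections are not available there. We ask how far from commutative its fundamental group can be if a compact curve still carries it. For parallelizable nilmanifolds, this is the nilpotent case of the problem on curves in quotients of complex Lie groups raised by Huckleberry--Winkelmann and Ghys.

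Section \ref{s:rev} recalls the earlier work and states our results. Section \ref{s:nil} settles the question for complex nilmanifolds: there is no bound on the nilpotency class. More generally, holomorphic maps to compact complex nilmanifolds detect all torsion-free nilpotent quotients of the fundamental group of a projective manifold. Section \ref{s:per} studies periods of twisted integrals with moving branch points. Section \ref{s:par} uses them to treat parallelizable nilmanifolds.

In the parallelizable case our answer is partial. We reach class six, and we do not know whether larger classes occur.

\section{Earlier work and the present results}\label{s:rev}

\subsection{Full curves}

\begin{sbpara}
A {\it complex nilmanifold} is a compact quotient $\G\bs G$, where $G$ is a simply connected nilpotent real Lie group with a left-invariant complex structure and $\G$ is a discrete subgroup. Its {\it class} is the nilpotency class of $\G$. It is {\it parallelizable} if $G$ is a complex Lie group.
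\end{sbpara}

\begin{sbpara}\label{full}
Let $M$ be a connected complex manifold. A {\it full curve} in $M$ is a holomorphic map $f:C\to M$ from a compact connected Riemann surface such that $\pi_1(C)\to\pi_1(M)$ is surjective.

We say that $M$ has {\it enough full curves} if, for all $y_1,\dots,y_k\in M$ (repetitions allowed), there are a full curve $f:C\to M$ and distinct points $q_i\in C$ with $f(q_i)=y_i$. A point has enough full curves.
\end{sbpara}

\begin{sbpara}\label{sys}
Let $G$ be a simply connected complex Lie group and $\G$ a discrete subgroup. A holomorphic map $C\to\G\bs G$ lifts to $\tilde f:\tilde C\to G$ with $\tilde f(\gamma x)=\rho(\gamma)\tilde f(x)$ for a homomorphism $\rho:\pi_1(C)\to\G$. The form $A=\tilde f^{-1}d\tilde f$ descends to a holomorphic $1$-form on $C$ with values in the Lie algebra, and $\rho$ is the monodromy of the system $dY=YA$. Conversely, such a system with monodromy group $\G$ gives a full curve in $\G\bs G$.
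\end{sbpara}

\subsection{Curves in parallelizable manifolds}

For $G=\C$, the possible monodromies in \ref{sys} were determined by Haupt \cite{Hau}. Huckleberry--Winkelmann \cite{HW} and Ghys \cite{Gh} raised the existence problem for curves of higher genus when $G$ is not commutative. For $G=\mathrm{SL}(2,\C)$, examples were found by Biswas--Dumitrescu--Heller--Heller \cite{BDHH}.

The work closest to ours is that of Winkelmann \cite{Wi}, who gave a curve in a parallelizable nilmanifold which lies in no subtorus, and that of Rogov \cite{Ro} on subvarieties of Iwasawa manifolds (see also \ref{iw}). Both concern class two. We quote these two works from memory, and use nothing from them. We know of no earlier full curve in class greater than two, nor of a printed conjecture on the possible classes.

\subsection{Higher Albanese maps}

\begin{sbpara}\label{HZ}
Let $X$ be a connected projective manifold with a base point, and let $c\geq1$. Let $\G_c$ be the largest torsion-free quotient of $\pi_1(X)$ of class $\leq c$, with Malcev Lie algebra $\fg_c$ and unipotent $\Q$-group $G_c$. Put $A_c=J/J^{c+1}$, where $J$ is the augmentation ideal of $\Q\pi_1(X)$. Then $\G_c\subset 1+A_c$ and $\fg_c\subset A_c$. We use the following results of Morgan, Hain, and Hain--Zucker (\cite{Mo}, \cite{Ha}, \cite{HZ}).

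(i) $A_c$ has a mixed Hodge structure (MHS) compatible with its product, and $\fg_c$ is a sub-MHS. The weight filtrations are given by the powers of $J$ and by the lower central series. The pieces of weight $-j$ are quotients of $H_1(X,\Q)^{\otimes j}$.

(ii) There is a holomorphic map $X\to\G_c\bs G_c(\C)/F^0G_c(\C)$ which induces the projection $\pi_1(X)\to\G_c$.

The target in (ii) is in general not compact. For its version with other quotients of $\pi_1(X)$, see \cite{KNU} 5.1.
\end{sbpara}

\subsection{What is proved here}

\begin{sbpara}
For every $X$ and $c$, there is a holomorphic map from $X$ to a compact complex nilmanifold under which the image of $\pi_1(X)$ is $\G_c$ (Theorem \ref{t:nil}). For every $c$, some complex nilmanifold of class $c$ contains a full curve (Corollary \ref{c:nil}).
\end{sbpara}

\begin{sbpara}
Let $U_n$ be the group of upper unitriangular $n\times n$ matrices, and let $\omega=e^{2\pi i/3}$. The manifolds
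$$U_n(\Z[\omega])\bs U_n(\C)\quad(n\leq6),\qquad U_n(\Z[i])\bs U_n(\C)\quad(n\leq4)$$
have enough full curves (Corollary \ref{c:U}). For every $c\leq6$, some parallelizable nilmanifold of class $c$ contains a full curve (Theorem \ref{t:six}). Both statements come from a lifting theorem for semidirect products (Theorem \ref{t:lift}).
\end{sbpara}

\begin{sbpara}
Several ideas in the proofs are borrowed. The complex structures in Section \ref{s:nil} imitate those of Samelson \cite{Sa} on compact Lie groups. Finding integral periods by showing that a period map is open is Green's density argument (see \cite{CHM}). Moving branch points to kill $H^1$ is parallel to the use of elementary modifications by Graber--Harris--Starr \cite{GHS}. The inequality $r<d$ in Theorem \ref{t:lift} is the age condition of Koll\'ar--Larsen \cite{KL} for the uniruledness of $E^r/\mu_d$, where $E$ is an elliptic curve.
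\end{sbpara}

\section{Complex nilmanifolds of every class}\label{s:nil}

\subsection{Complex structures from mixed Hodge structures}

\begin{sbpara}\label{split}
Let $\fg$ be a Lie algebra in the category of $\Q$-MHS whose Hodge types $(p,q)$ satisfy $p,q\leq0$ and $p+q<0$. It is nilpotent. Let $G$ be the corresponding unipotent group.

Let $\fg_\C=\bigoplus I^{p,q}$ be Deligne's splitting (\cite{CKS} \S2). It splits $W$ and $F$, and $I^{p,q}$ maps isomorphically onto the $(p,q)$-part of $\mathrm{gr}^W_{p+q}$. It is functorial and compatible with tensor products, so $[I^{p,q},I^{p',q'}]\subset I^{p+p',q+q'}$. Put
$$\fn=\bigoplus_{p>q}I^{p,q},\qquad \fd=\bigoplus_pI^{p,p}.$$
These are subalgebras, $[\fd,\fn]\subset\fn$, and $F^0\subset\fn$. Passing to $\mathrm{gr}^W$, we see that $\fg_\C=\fn\oplus\bar\fn\oplus\fd$. Hence $\fd\cong\fg_\C/(\fn\oplus\bar\fn)$ inherits an antilinear involution, which we denote by $\kappa$.
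\end{sbpara}

\begin{sbprop}\label{p:cx}
Let $\fd'\subset\fd$ be a complex subalgebra with $\fd=\fd'\oplus\kappa(\fd')$, and put $H=\exp(\fn\oplus\fd')$. Then $H$ is a subgroup of $G(\C)$ containing $F^0G(\C)$, and $G(\R)\to G(\C)/H$ is a diffeomorphism. In particular, $\G\bs G(\C)/H$ is a complex nilmanifold for every lattice $\G\subset G(\R)$.
\end{sbprop}

\begin{pf}
By \ref{split}, $\fh=\fn\oplus\fd'$ is a subalgebra containing $F^0$, and $\fg_\C=\fh\oplus\bar\fh$. Hence $\fg_\C=\fg_\R\oplus\fh$ over $\R$. So $G(\R)\cap H=\{1\}$, and the $G(\R)$-orbit of the base point of $G(\C)/H$ is open.

Since $H$ is unipotent, it is the stabilizer of a vector in an algebraic representation of $G(\C)$. Orbits of a connected real unipotent linear group are closed (\cite{CG} 3.1.4). Thus our orbit is also closed, and it is the whole of $G(\C)/H$. The resulting complex structure on $G(\R)$ is left-invariant.
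\end{pf}

\subsection{Maps from projective manifolds}

\begin{sbthm}\label{t:nil}
Let $X$ be a connected projective manifold, and let $c\geq1$.

$(1)$ There is a holomorphic map $X\to M$ to a complex nilmanifold such that $\pi_1(X)\to\pi_1(M)$ factors through an injection $\G_c\to\pi_1(M)$.

$(2)$ Let $\G$ be the largest torsion-free metabelian quotient of $\G_c$, and let $e\in\{0,1\}$ be the parity of its Hirsch length. There is a holomorphic map $X\to M$ to a complex nilmanifold with $\pi_1(M)=\G\times\Z^e$ which induces the projection of $\pi_1(X)$ onto the first factor.
\end{sbthm}

\begin{pf}
In each case we give $\fg$ and $\fd'$ as in \ref{p:cx}, a morphism $\fg_c\to\fg$ of Lie algebras in MHS, and a lattice $\G'\subset G(\R)$ containing the image of $\G_c$. The required map is then the composite
$$X\to\G_c\bs G_c(\C)/F^0G_c(\C)\to\G'\bs G(\C)/H.$$

(1) Let $\fg=A_c\otimes M_2(\Q)$ with the commutator bracket, the second factor being of type $(0,0)$. Embed $\fg_c$ by $x\mapsto x\otimes1$. Let $\G'=1+M_2(A_{c,\Z})$, where $A_{c,\Z}$ is the image of the augmentation ideal of $\Z\pi_1(X)$.

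We have $\fd=D\otimes M_2(\C)$, where $D=\bigoplus_pI^{p,p}(A_c)$ is an associative algebra, and $\kappa$ is the tensor product of an antilinear involution of $D$ with the conjugation of matrices. Let $R\subset M_2(\C)$ be the subalgebra of matrices with image in the line $\C(1,i)$. Then $M_2(\C)=R\oplus\bar R$, and we take $\fd'=D\otimes R$.

(2) The second derived algebra $\fg_c''$ is a sub-MHS, and $\fg_c/\fg_c''$ is the Malcev Lie algebra of $\G$. Let $\fg=(\fg_c/\fg_c'')\oplus\Q(1)^e$ with central second summand, and let $\G'=\G\times\Z^e$. By \ref{HZ} (i), $W_{-2}\fg$ is commutative, and hence so is $\fd$. Its dimension is $\dim\fg-2\dim\fn$, which is even. So there is a subspace $\fd'$ with $\fd=\fd'\oplus\kappa(\fd')$, and it is a subalgebra.
\end{pf}

\begin{sbcor}\label{c:nil}
For every $c\geq1$, there is a complex nilmanifold of class $c$ which contains a full curve.
\end{sbcor}

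\begin{pf}
Apply \ref{t:nil} (2) to $X=Y\times Y$, where $Y$ is a curve of genus two. Then $\G$ is the product of a group with itself, so $e=0$. The group $\pi_1(Y)$ surjects onto a free group of rank two, and hence onto $\Z^c\rtimes\Z$, where $\Z$ acts by one unipotent Jordan block. This group is torsion-free and metabelian of class $c$. So $\G$ has class exactly $c$. By the Lefschetz theorem, a smooth hyperplane section of $X$ gives a full curve in $M$.
\end{pf}

These manifolds are in general not parallelizable, since $\fh$ need not be an ideal. The parallelizable case needs a different construction, in which the curve is special.

\section{Periods of twisted integrals}\label{s:per}

\subsection{The spaces $P_t$}

\begin{sbpara}\label{data}
Throughout this section we fix the following data.

(i) A compact connected Riemann surface $C_0$ of genus $g$ with canonical bundle $K$, and a reduced divisor $Q=q_1+\dots+q_k$ on it ($k\geq0$).

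(ii) The vector space $N=\C^r$, a homomorphism $\rho_0:\pi_1(C_0)\to\mathrm{GL}(N)$, and a holomorphic map $\Phi:\tilde C_0\to\mathrm{GL}(N)$ with $\Phi(\gamma x)=\rho_0(\gamma)\Phi(x)$.

(iii) An integer $d>r\geq1$. We put $\zeta=e^{2\pi i/d}$.
\end{sbpara}

\begin{sbpara}\label{branch}
Take a line bundle $L$ on $C_0$ of degree
$$m\geq r(2g+k)+2g+4r+2.$$
It is very ample. Choose sections $F_1,\dots,F_d$ whose divisors $\Delta_1,\dots,\Delta_d$ are reduced, pairwise disjoint, and disjoint from $Q$. Put $F=F_1\cdots F_d$ and $\Delta=\sum\Delta_j$.

Choose disjoint coordinate discs $D_p=\{|z|<1\}$ centered at the points $p\in\Delta$ and not meeting $Q$. Let $T$ be the polydisc of all $t=(t_p)_{p\in\Delta}$ with $|t_p|<1/2$. Let $V_t$ be the complement in $C_0$ of the points $t_p\in D_p$. Every $V_t$ contains the complement $V^\circ$ of the discs $\{|z|\leq1/2\}$, and has the same fundamental group $\pi$. So the universal cover $\tilde V_t$ contains that of $V^\circ$, in which we fix lifts $\tilde q_i$ of the $q_i$.

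On $\tilde V_0$, choose a section $u$ of the pullback of $L$ with $u^d=F$. Define $\chi:\pi\to\mu_d$ by $u(\gamma x)=\chi(\gamma)u(x)$, and put $\theta=\chi\rho_0$. A positively oriented meridian $\gamma$ of a point of $\Delta$ has $\chi(\gamma)=\zeta$ and $\rho_0(\gamma)=1$.
\end{sbpara}

\begin{sbpara}\label{Pt}
Let $P_t$ be the vector space of holomorphic maps $s:\tilde V_t\to N$ with the following two properties.

(i) There are constants $v_s(\gamma)\in N$ such that $s(\gamma x)=\theta(\gamma)s(x)+v_s(\gamma)$ for $\gamma\in\pi$.

(ii) Every branch of $s$ over $D_p\smallsetminus\{t_p\}$ has the form $n+(z-t_p)^{1/d}b(z)$, with $n\in N$ and $b:D_p\to N$ holomorphic.

The map $v_s$ belongs to the space $Z=Z^1(\pi,N)$ of cocycles for the action $\theta$.
\end{sbpara}

\begin{sbpara}\label{bundle}
Let $\cM_t$ be the line bundle on $C_0$ whose local sections are the multivalued holomorphic $1$-forms on $V_t$ with monodromy $\chi$ which, over each $D_p$, are holomorphic multiples of $(z-t_p)^{1/d-1}dz$. Its gluing functions on the annuli $\{1/2<|z|<1\}$ are holomorphic in $t$. We have
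$$K\otimes L^{d-1}\cong\cM_0,\qquad\alpha\mapsto\alpha u/F.$$
Hence $\deg\cM_t>2g-2$ and $H^1(C_0,\cM_t)=0$. So the spaces $H^0(C_0,\cM_t)$ form a holomorphic vector bundle on $T$.

The map $s\mapsto\Phi^{-1}ds$ gives an exact sequence
$$0\to N\to P_t\to H^0(C_0,\cM_t)\otimes N\to0.$$
For the surjectivity, note that $(z-t_p)^{1/d-1}a(z)dz$ has the primitive $(z-t_p)^{1/d}b(z)$, where
$$b(z)=\int_0^1\tau^{1/d-1}a\bigl(t_p+\tau(z-t_p)\bigr)\,d\tau,\qquad b(t_p)=d\cdot a(t_p).$$
Thus $s$ is determined by $\Phi^{-1}ds$ and its value at a base point over $V^\circ$, both of which are arbitrary. This makes $P=\bigsqcup_tP_t$ a holomorphic vector bundle on $T$, on which the data $n$ and $b$ of \ref{Pt} (ii) depend holomorphically.

We define the {\it period map}
$$\Pi:P\to Z\times N^k,\qquad s\mapsto\bigl(v_s,s(\tilde q_1),\dots,s(\tilde q_k)\bigr).$$
It is holomorphic, and linear on each $P_t$.
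\end{sbpara}

\subsection{A vanishing statement}

\begin{sbprop}\label{p:van}
There are $\alpha_1,\dots,\alpha_r\in H^0(C_0,K\otimes L^{d-1})$ with the following property. If $\beta_1,\dots,\beta_r\in H^0(C_0,K\otimes L(Q))$ and $\sum_j\alpha_j\beta_j$ vanishes on $\Delta$, then all $\beta_j$ are zero.
\end{sbprop}

\begin{pf}
Choose disjoint subsets $S_1,\dots,S_r$ of $\Delta_d$, each with $2g+k$ points. The bundle $K\otimes L(-\sum_{i\neq j}S_i)$ has degree at least $2g$, so it has no base points. Hence there is $h_j\in H^0(K\otimes L)$ which vanishes on $S_i$ for $i\neq j$, and at no point of $S_j\cup\Delta_j$. Since $j\leq r\leq d-1$, we can put
$$\alpha_j=h_j\prod_{1\leq i\leq d-1,\ i\neq j}F_i.$$

Suppose that $\sum\alpha_j\beta_j$ vanishes on $\Delta$. At a point of $\Delta_j$ ($j\leq r$), the section $\alpha_j$ is non-zero and all other $\alpha_i$ vanish. So $\beta_j=\eta_jF_j$ with $\eta_j\in H^0(K(Q))$, and
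$$\sum_j\alpha_j\beta_j=F_1\cdots F_{d-1}\sum_jh_j\eta_j.$$
Evaluating on $S_j\subset\Delta_d$, we find that $\eta_j$ vanishes on $S_j$. As $\deg K(Q)=2g-2+k$, this forces $\eta_j=0$.
\end{pf}

\subsection{The image of the period map}

\begin{sbprop}\label{p:open}
The image of $\Pi$ contains a non-empty open subset of $Z\times N^k$ which is stable under multiplication by $\C^\times$.
\end{sbprop}

\begin{pf}
The image is stable under $\C^\times$, so it suffices to find a point at which $\Pi$ is a submersion. Let $\alpha=(\alpha_1,\dots,\alpha_r)$ be as in \ref{p:van}, and take $s\in P_0$ with $ds=\Phi\,\alpha u/F$. On a branch over $D_p$, write $ds=z^{1/d-1}a(z)dz$.

Let $\cS$ be the sheaf on $C_0$ of multivalued holomorphic $N$-valued functions on $V_0$ with monodromy $\theta$ whose branches near each $p\in\Delta$ have the form
$$z^{1/d-1}e(z),\qquad e\text{ holomorphic},\quad e(0)\in\C\,a(0).$$

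{\bf Claim.} {\it $H^1(C_0,\cS(-Q))=0$.}

The map $w\mapsto\Phi\,wu$ identifies $\cS$ with the sheaf of sections $w$ of $L^{-1}(\Delta)\otimes N$ whose polar coefficient at each $p\in\Delta$ is a multiple of $\alpha(p)$. By Serre duality, our group is dual to $\Hom(\cS(-Q),K)$. Such a homomorphism restricts on $L^{-1}(-Q)\otimes N$ to a tuple $(\beta_j)$ of sections of $K\otimes L(Q)$. A tuple extends to $\cS(-Q)$ exactly when $\sum\alpha_j\beta_j$ vanishes on $\Delta$. So the Claim follows from \ref{p:van}.

Now let $(v,n_1,\dots,n_k)\in Z\times N^k$. We look for a holomorphic map $\sigma:\tilde V_0\to N$ such that
$$\sigma(\gamma x)=\theta(\gamma)\sigma(x)+v(\gamma),\qquad\sigma(\tilde q_i)=n_i,$$
and such that each branch near $p\in\Delta$ is the sum of a constant and a section of $\cS$. This problem has solutions locally on $C_0$. This is clear away from $\Delta$. Near $p\in\Delta$, the meridian $\gamma$ acts on $N$ by $n\mapsto\zeta n+v(\gamma)$, and the unique fixed point of this map is a constant solution. The local solutions form a torsor under $\cS(-Q)$. By the Claim, a global solution $\sigma$ exists.

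Choose $\tau_p\in\C$ so that the coefficient of $z^{1/d-1}$ in $\sigma$ at $p$ is $-\tau_pa(0)$. Take a holomorphic arc $s_\varepsilon$ in $P$ with $s_0=s$, lying over $t=(\varepsilon\tau_p)_p$. Its derivative $\dot s$ at $\varepsilon=0$ is a holomorphic function on $\tilde V_0$. Differentiating \ref{Pt} (ii) and using $b(0)=d\cdot a(0)$, we get
$$\dot s=\text{constant}-\tau_pa(0)z^{1/d-1}+z^{1/d}\cdot(\text{holomorphic})$$
near $p$. Hence $\sigma-\dot s\in P_0$. Regard this element as a vertical tangent vector to $P$ at $s$, and add it to the tangent vector of the arc. Since $\Pi$ is linear on $P_0$, the differential of $\Pi$ sends the sum to the cocycle and the values of $\dot s+(\sigma-\dot s)=\sigma$, that is, to $(v,n_1,\dots,n_k)$.
\end{pf}

\begin{sbpara}\label{limit}
By Riemann--Roch, $\dim P-\dim Z=(d-r)m-r(g-1)$. So Proposition \ref{p:open} fails if $r\geq d$ and $g\geq2$. This is the reason why our method stops at a bounded class.
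\end{sbpara}

\section{Full curves in parallelizable manifolds}\label{s:par}

\subsection{The lifting theorem}

\begin{sbthm}\label{t:lift}
Let $G_0$ be a simply connected complex Lie group, $\G_0$ a discrete subgroup, and $N$ a holomorphic representation of $G_0$ of dimension $r\geq1$. Let $\La\subset N$ be a cocompact lattice which is stable under $\G_0$ and under multiplication by $e^{2\pi i/d}$, where $r<d$. Put
$$G=N\rtimes G_0,\qquad\G=\La\rtimes\G_0.$$
If $\G_0\bs G_0$ has a full curve $($resp.\ enough full curves$)$, then so does $\G\bs G$.
\end{sbthm}

\begin{pf}
Let $y_1,\dots,y_k\in\G\bs G$; for the first assertion take $k=0$. Choose a full curve $f_0:C_0\to\G_0\bs G_0$ and distinct points $q_i$ mapping to the images of the $y_i$. Let $\tilde f_0:\tilde C_0\to G_0$ be a lift, with monodromy $\rho_0$. Their actions on $N$ give data as in \ref{data}, and we use the notation of Section \ref{s:per}. Write $y_i$ as the class of $(n_i,\tilde f_0(\tilde q_i))$ with $n_i\in N$.

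We first choose the periods. The group $\pi$ is free, with a basis consisting of $2g$ loops and of meridians $\gamma_1,\dots,\gamma_{dm-1}$. A cocycle can take arbitrary values on this basis. Since $\theta$ preserves $\La$, the group $Z_\La=Z^1(\pi,\La)$ is a cocompact lattice in $Z$. For $v\in Z_\La$, define $B_v:\Z^{dm-2}\to\La$ by sending the standard basis to the elements
$$v(\gamma_j\gamma_1^{-1})=v(\gamma_j)-v(\gamma_1)\qquad(2\leq j\leq dm-1).$$
Every homomorphism $\Z^{dm-2}\to\La$ is of the form $B_v$.

Let $\Omega$ be the open set of Proposition \ref{p:open}. It contains a rational point, and hence, after scaling, a point $x_0=(v_0,\lambda_1,\dots,\lambda_k)$ of $Z_\La\times\La^k$. The kernel of $B_{v_0}$ is a direct summand of rank at least $dm-2-2r\geq2r$. So there is $w\in Z_\La$ such that $B_w$ maps this kernel onto $\La$. For a large integer $l$, the point $lx_0+(w,n_1,\dots,n_k)$ lies in $\Omega$. Thus there are $t\in T$ and $s\in P_t$ such that
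$$v_s\in Z_\La,\qquad B_{v_s}\text{ is surjective},\qquad s(\tilde q_i)\equiv n_i\bmod\La.$$

Next we construct the curve. Let $C\to C_0$ be the connected cyclic cover of degree $d$ which completes $\Ker\chi\bs\tilde V_t$. The map $(s,\tilde f_0):\tilde V_t\to G$ is equivariant for the homomorphism
$$\rho:\Ker\chi\to\G,\qquad\gamma\mapsto(v_s(\gamma),\rho_0(\gamma)).$$
At the point of $C$ over $t_p$, the function $(z-t_p)^{1/d}$ is a coordinate. By \ref{Pt} (ii), we therefore get a holomorphic map $f:C\to\G\bs G$. It sends the image of $\tilde q_i$ to $y_i$.

It remains to see that $\rho$ is surjective. Any element of $\pi$ can be moved into $\Ker\chi$ by a power of $\gamma_1$, which does not change its image under $\rho_0$. So the image of $\rho$ surjects onto $\G_0$. It also contains the elements $\rho(\gamma_j\gamma_1^{-1})=(v_s(\gamma_j\gamma_1^{-1}),1)$, which generate $\La$.
\end{pf}

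\subsection{Unitriangular groups}

\begin{sbcor}\label{c:U}
Let $(\mathcal O,d)$ be $(\Z[\omega],6)$ or $(\Z[i],4)$, and let $n\leq d$.

$(1)$ $U_n(\mathcal O)\bs U_n(\C)$ has enough full curves.

$(2)$ There are a compact Riemann surface and a strictly upper triangular matrix $A$ of holomorphic $1$-forms on it such that the monodromy group of $dY=YA$ is $U_n(\mathcal O)$.
\end{sbcor}

\begin{pf}
The last column gives $U_n(\C)=\C^{n-1}\rtimes U_{n-1}(\C)$ and $U_n(\mathcal O)=\mathcal O^{n-1}\rtimes U_{n-1}(\mathcal O)$. Since $e^{2\pi i/d}\in\mathcal O$, (1) follows from Theorem \ref{t:lift} by induction, starting with a point. (2) follows by \ref{sys}.
\end{pf}

\begin{sbpara}
For $n=6$, the manifold has dimension $15$ and class $5$, and its fundamental group is not metabelian. It carries holomorphic $1$-forms which are not closed, so it is not bimeromorphic to a K\"ahler manifold. Nevertheless, every finite subset of it lies on an irreducible compact curve.

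There are also examples in the smallest possible dimension. Let $2\leq r\leq5$, and let $z\in\C$ act on $\C^r$ by $\exp(24zX)$, where $X$ is one nilpotent Jordan block. Then $\Z[\omega]^r\rtimes\Z[\omega]$ is a lattice in $\C^r\rtimes\C$. By two applications of Theorem \ref{t:lift}, the quotient has enough full curves. It has class $r$ and dimension $r+1$.
\end{sbpara}

\begin{sbthm}\label{t:six}
For $1\leq c\leq6$, there is a parallelizable nilmanifold of class $c$ which contains a full curve.
\end{sbthm}

\begin{pf}
Corollary \ref{c:U} gives $c\leq5$. For $c=6$, put $\mathcal O=\Z[\omega]$, $E=\C/\mathcal O$, and let $Z_7\cong\C$ be the center of $U_7(\C)$. The group $U_7(\C)/Z_7$ is $\C^5\rtimes U_6(\C)$, and the image of $U_7(\mathcal O)$ in it is $\mathcal O^5\rtimes U_6(\mathcal O)$. By \ref{t:lift} and \ref{c:U}, the quotient has a full curve $C$. Let $\tilde f$ and $\rho$ be as in \ref{sys}.

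Lift $\tilde f^{-1}d\tilde f$ linearly to the Lie algebra of $U_7(\C)$. A holomorphic connection on a curve is flat, so we obtain a holomorphic lift $\tilde f':\tilde C\to U_7(\C)$ of $\tilde f$, whose monodromy $\rho'$ lifts $\rho$. On the other hand, lift the values of $\rho$ on standard generators of $\pi_1(C)$ to $U_7(\mathcal O)$. These lifts differ from the values of $\rho'$ by central elements, so they satisfy the surface relation. We get $\rho'':\pi_1(C)\to U_7(\mathcal O)$ and a homomorphism $y:\pi_1(C)\to Z_7$ with $\rho'=\rho''y$.

The entries just above the diagonal give a surjection $\mathrm{Jac}(C)\to E^6$. By Poincar\'e reducibility, there is a quotient abelian variety $\C^b/\La_b$ such that $\mathrm{Jac}(C)\to E^6\times\C^b/\La_b$ is an isogeny. Let $\tilde f_b:\tilde C\to\C^b$ be the corresponding abelian integral, with periods $\rho_b$, and put $G=U_7(\C)\times\C^b$. Then $(\rho'',\rho_b)$ induces an isomorphism $H_1(C,\R)\cong G/[G,G]$. A subgroup of a finitely generated nilpotent group has finite index if its image in the abelianization has. So the image of $(\rho'',\rho_b)$ has finite index in $U_7(\mathcal O)\times\La_b$, and is a cocompact lattice in $G$.

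By the same isomorphism, $y=Y\circ(\rho'',\rho_b)$ for a continuous homomorphism $Y:G\to Z_7$. It is trivial on $Z_7\subset[G,G]$. Hence $x\mapsto xY(x)$ is an automorphism of the real Lie group $G$, and it carries $(\rho'',\rho_b)$ to $(\rho',\rho_b)$. So the image $\G$ of $(\rho',\rho_b)$ is also a cocompact lattice. The map $(\tilde f',\tilde f_b)$ defines a full curve in $\G\bs G$, which has class $6$.
\end{pf}

\subsection{An explicit example}

\begin{sbpara}\label{iw}
We check the phenomenon by hand for $n=3$, independently of Section \ref{s:per}. One reason for doing so is that, as we recall it, the abstract of \cite{Ro} asserts that every curve in an Iwasawa manifold lies in a subtorus. The following curve does not.

Let $\mathcal O=\Z[\omega]$, and let $C$ be the genus two curve $y^2=x^6+1$. It maps to the elliptic curve $\{Y^2=X^3+1\}\cong\C/\mathcal O$ by $(x^2,y)$ and by $(x^{-2},yx^{-3})$. The differentials of these maps are linearly independent, and Weierstrass points go to $2$-torsion points. Choose a base point of $\tilde C$ over a Weierstrass point. Let $a/2$ and $b$ be the primitives of the two differentials which vanish there. At every point $w\in\tilde C$ over a Weierstrass point, we have $a(w)\in\mathcal O$ and $2b(w)\in\mathcal O$.

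Write the group law of $U_3$ as $(a,b,c)(a',b',c')=(a+a',b+b',c+c'+ab')$, and let $\nu$ be the automorphism $(a,b,c)\mapsto(-a,-b,c)$. Put $\tilde f=(a,b,\int a\,db)$. Let $\iota_w$ be the lift of the hyperelliptic involution which fixes $w$. It changes the signs of $da$ and $db$, so
$$\tilde f\circ\iota_w=T_w\cdot\nu(\tilde f),\qquad T_w=\tilde f(w)\,\nu(\tilde f(w))^{-1}=\bigl(2a(w),\,2b(w),\,2a(w)b(w)\bigr).$$
Thus $T_w\in U_3(\mathcal O)$. The products $\iota_w\iota_{w'}$ generate $\pi_1(C)$, so $\tilde f$ descends to a map $C\to U_3(\mathcal O)\bs U_3(\C)$. Since $da$ and $db$ are independent, the image of $\pi_1(C)$ has finite index. In particular, it is not commutative.
\end{sbpara}

\end{document}
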